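# Multi-Photon Polarization Entanglement of Green Light with Size-Independent Fidelity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three green photons have been entangled by fusing down-converted 520/1560 nm pairs and upconverting an infrared photon. However, when the pairs are spectrally impure, the fidelity of such a fusion chain falls exponentially towards 1/2 with the photon number $N$, even with perfect optics. Here we show theoretically that this decay can be removed. Two polarization-entangled sources and a joint measurement of their infrared photons give a green $N$-photon Greenberger-Horne-Zeilinger (GHZ) state without upconversion. Its infidelity is $\varepsilon+O(\varepsilon^2)$ uniformly in $N$, where $\varepsilon$ is the relative weight of the higher Schmidt modes; the chain has about $N\varepsilon/4$. We find the fidelity exactly and prove that it is first-order optimal among circuits that keep all their green photons. A second circuit reaches any fixed fidelity with $O(N)$ pairs, whereas photon distillation followed by fusion uses of order $N^2$. These results remove the spectral obstacle to scaling green multi-photon entanglement.

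## I. Introduction

Green light travels well in water, so green multi-photon entanglement is a natural resource for underwater quantum networks. Lou *et al.* [1] produced a green three-photon GHZ state with fidelity $0.595\pm0.023$. They generated 520/1560 nm pairs by spontaneous parametric down-conversion (SPDC), upconverted one infrared photon with about 0.25% efficiency, and fused two pairs at a polarizing beam splitter (PBS). Larger states are to be obtained by fusing more pairs. This is the standard route in multi-photon optics [2], and it underlies the 12-photon experiment of Ref. [3].

The route has a ceiling that survives the repair of all technical imperfections. A pulsed pair is generally entangled in frequency, so photons from different pairs are partly distinguishable, and each fusion adds an error. The same holds for rings of sources joined by path identity [4]. At fixed fidelity, the impurity of the pairs must therefore shrink as $1/N$.

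Besides filtering and source engineering, the main remedy is photon distillation [5]. Fourier protocols use $n$ photons to divide a small distinguishability error by $n$ [6,7]. Distillation has been demonstrated [8] and recently extended to fusion measurements [9]. Distilling all inputs of an $N$-photon circuit to error $O(1/N)$ takes of order $N^2$ photons.

Here we use stimulated emission to purify the photons collectively. When many pairs come from the same channel, Bose statistics favors the leading Schmidt mode. The expected number of pairs in the other modes then stays bounded as the total grows. We design circuits that turn this fact into GHZ fidelity.

Several ingredients are known:

- Roots-of-unity interference selects two-branch states [10].
- Measuring some SPDC photons prepares symmetric states of the others [11], and an interferometer can be moved to the heralding arm [12].
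- Photodetection localizes a relative phase at two values [13].
- Symmetrization purifies quantum states [14], and the leading Schmidt mode dominates at high gain [15].

To our knowledge, the size-independent fidelity, its optimality and the linear pair cost are new. The work is analytical, and we report no experiment or simulation.

## II. Scheme Details

Each emission channel, meaning one polarization of one source, is in the state

$$
|\Psi\rangle\propto\exp\Big(\sqrt p\sum_i\sqrt{\lambda_i}\,g_i^\dagger r_i^\dagger\Big)|0\rangle .\tag{1}
$$

Here $g_i$ and $r_i$ are the green (signal) and infrared (idler) Schmidt modes, and $p$ is the pair probability at low gain. The weights $\lambda_1\ge\lambda_2\ge\dots$ sum to one and are common to all channels. We write

$$
\mu_i=\frac{\lambda_i}{\lambda_1},\qquad \varepsilon=\sum_{i\ge2}\mu_i,\qquad h_n=h_n(\mu)=\sum_{i_1\le\dots\le i_n}\mu_{i_1}\cdots\mu_{i_n}.\tag{2}
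$$

The circuits are passive, act identically on all Schmidt modes, and do not interfere a signal with an idler. Detectors do not resolve the Schmidt modes. We accept events with $M$ signal and $M$ idler detections and keep only the $M$-pair emission. This is exact for lossless optics with number-resolving detectors, and is the leading order in $p$ otherwise. Of these detections, $N$ occur in separate output ports and the rest are heralds. We denote by $F$ the GHZ fidelity of the polarization state of the outputs.

List the signal detections as $j=1,\dots,M$ and the idler detections as $k=1,\dots,M$. Let $A_{jk}$ be the amplitude for one pair to cause detections $j$ and $k$. It carries a polarization index for each of the two that is an output. Assign Schmidt labels $c_j$ and $c'_k$ to the detections. Expanding Eq. (1) and tracing over the labels gives, as in the usual theory of partial distinguishability [16],

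$$
\rho\propto\sum_c|v_c\rangle\langle v_c|,\qquad
|v_c\rangle=\prod_j\sqrt{\mu_{c_j}}\sum_{\sigma:\;c'_{\sigma(j)}=c_j\ \forall j}\ \bigotimes_jA_{j\sigma(j)} ,\tag{3}
$$

where $\sigma$ runs over permutations.

**Fusion chain.** With an ideal converter, the scheme of Ref. [1] and its extensions use $M=\lceil N/2\rceil$ pairs. One permutation gives $|H\rangle^{\otimes N}$ and another gives $|V\rangle^{\otimes N}$. They differ by an $M$-cycle, so they interfere only when all labels agree. Hence

$$
F_{\rm chain}=\frac12\Big(1+\sum_i\lambda_i^M\Big)=1-\frac{M\varepsilon}{2}+O(M^2\varepsilon^2).\tag{4}
$$

**Two-source circuit.** Let $N=2n\ge4$ and $\omega=e^{2\pi i/n}$. Take two sources, each with an $HH$ channel and a $VV$ channel.

1. Split each green beam evenly into $n$ output ports.
2. Combine the two infrared beams at a PBS.
3. In each PBS output, send the $H$ and $V$ components to two inputs of an $n$-port Fourier interferometer. Detector $l=0,\dots,n-1$ of this analyzer then sees $(r_H+\omega^lr_V)/\sqrt n$.
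4. Accept one photon in every output port and at every infrared detector, so that $M=N$.

For pure pairs, $\prod_l(r_H+\omega^lr_V)=r_H^n-(-r_V)^n$. Each analyzer therefore accepts only all-$H$ or all-$V$ photons, and the outputs are in the state $(|H\rangle^{\otimes N}+|V\rangle^{\otimes N})/\sqrt2$.

**Single-source circuit.** Let $N\ge4$ and $\ell\ge N$ be even, let $m\ge3\ell$, and put $L=m+\ell$. Take one such source.

1. Tap the green beam and count $L-N/2$ photons in each of $H$ and $V$.
2. Split the rest of the green beam into $N$ output ports and accept one photon in each.
3. Split the infrared beam in two. In one arm, count $m$ photons in each of $H$ and $V$. In the other, count $\ell$ photons in each of the diagonal polarizations $H\pm V$.

This uses $M=2L$ pairs. The $H/V$ counts make both channels highly occupied, and the diagonal counts fix their relative phase at $\pm\pi/2$. For a polarization string $s$, let $d$ be its number of $V$'s minus $N/2$. The target is

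$$
|G\rangle=2^{-(N-1)/2}\sum_{s:\ d\text{ even}}(-1)^{d/2}|s\rangle .\tag{5}
$$

It equals $(e^{-i\pi N/4}|{+i}\rangle^{\otimes N}+e^{i\pi N/4}|{-i}\rangle^{\otimes N})/\sqrt2$, with $|{\pm i}\rangle=(|H\rangle\pm i|V\rangle)/\sqrt2$. This is a GHZ state in circular polarization.

For odd $N$, we prepare $N+1$ photons with either circuit and measure one in a basis conjugate to the GHZ basis. After the usual sign correction, the fidelity has not decreased.

## III. Results and Discussions

The two-source circuit can be solved for every spectrum.

**Theorem 1.** *For $N=2n\ge4$, its fidelity is*

$$
F_N=\frac{1+h_n(\mu^2)/h_n^2}{2+\sum_{k=1}^{n-1}w_k^2},\qquad
w_k=\frac{n}{k(n-k)\binom nk}\sum_{r=1}^{\min(k,n-k)}r\binom nr\frac{s_r}{h_n},\tag{6}
$$

*where $s_r=h_{n-r}h_r-h_{n-r+1}h_{r-1}$ and $\mu^2=(\mu_1^2,\mu_2^2,\dots)$. For $\varepsilon<1$ and every such $N$,*

$$
F_N\ \ge\ 1-\varepsilon-\frac{16\,\varepsilon^2}{3(1-\varepsilon)^2}.\tag{7}
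$$

*At leading order in $p$ and without loss, the probability per pulse is at least $2\pi^2N^2(p\lambda_1/e^2)^N$.*

The proof is in Appendix A. Two effects are responsible. First, $n$ pairs from one channel have total weight $h_n\le1/(1-\varepsilon)$ relative to the leading mode, while pairs from $n$ separate channels have $(1+\varepsilon)^n$. Second, one pair in a higher mode can spoil only one analyzer. The other analyzer still excludes bit flips, which therefore appear only at second order.

The first-order term cannot be improved without sacrificing green photons.

**Theorem 2.** *Consider any circuit described by Eq. (3) with $M\ge2$ pairs in which every signal photon is an output. Each idler may be a herald or an output. Its fidelity with any GHZ state satisfies*

$$
F\le\frac{h_M}{2h_M-\sum_i\mu_i^M}\le1-\frac{\varepsilon}{(1+\varepsilon)^2}.\tag{8}
$$

The proof is in Appendix B. Equations (7) and (8) show that, for every even $N\ge4$, the best infidelity in this class is $\varepsilon+O(\varepsilon^2)$, with constants independent of $N$.

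For $M=2$, the first bound in Eq. (8) equals $(1+\sum_i\lambda_i^2)/2$. The three-photon circuit of Ref. [1] is thus optimal in this class for two pairs. For $N\ge5$, the chain has a first-order error larger than ours by the factor $\lceil N/2\rceil/2$.

Table I evaluates the bounds for $\lambda_1=0.95$, a heralded purity of about 0.90.

*Table I. Fidelity for any spectrum with $\lambda_1=0.95$. Theorem 2 gives $F\le0.953$ in every column.*

| $N$ | 6 | 12 | 20 | 50 |
|---|---|---|---|---|
| Fusion chain, at most | 0.929 | 0.868 | 0.800 | 0.639 |
| Two-source circuit, at least | 0.930 | 0.930 | 0.930 | 0.930 |

Using some green photons as heralds evades Theorem 2, even for very impure pairs.

**Theorem 3.** *Suppose $\lambda_2<\lambda_1$, and put $\nu=\sum_{i\ge2}\lambda_i/(\lambda_1-\lambda_i)$. The single-source circuit satisfies*

$$
1-F\ \le\ \frac{N^2}{8\ell^2}+\frac{60\,\nu\ell}{m}.\tag{9}
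$$

*Consequently, for $0<\delta<1$, fidelity $1-\delta$ is reached with*

$$
M=O\big(N(\delta^{-1/2}+\nu\,\delta^{-3/2})\big)\tag{10}
$$

*pairs. With balanced taps, no loss and at leading order in $p$, the probability per pulse is at least $(p\lambda_1/4)^Me^{-N}/(6\ell)$.*

Appendix C proves Eq. (9) and the probability bound. For Eq. (10), take $\ell$ to be the least even integer at least $\max\{N,N/(2\sqrt\delta)\}$, and take $m=\max\{3\ell,\lceil120\nu\ell/\delta\rceil\}$.

At fixed $\delta$, the linear dependence on $N$ is optimal, because $N$ photons need at least $N/2$ pairs. Distillation followed by fusion instead uses of order $N^2\varepsilon/\delta$ photons at small $\varepsilon$ [6,7]. Theorem 3 also brings the three-photon fidelity arbitrarily close to one with unfiltered pairs. For fixed small $N$, however, distillation has the better dependence on $\delta$, and its heralded outputs can be multiplexed.

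These gains have costs. The two-source circuit consumes twice as many pairs as a chain with an ideal converter. Both of our circuits are post-selected, with exponentially small probabilities, and we claim no rate advantage. Polarization-independent loss only rescales the probability at leading order. Loss also admits events with extra pairs, of relative order $p$ with a coefficient that grows with $N$, and we have not bounded these. Alignment errors, such as the walk-off discussed in Ref. [1], lie outside the model.

## IV. Conclusions

We have shown that spectral impurity need not make large green GHZ states worse than small ones. Two nondegenerate sources, with no frequency converter, give an infidelity bounded independently of the photon number. This infidelity is first-order optimal when all green photons are kept. With green heralds, a linear number of pairs reaches any fixed fidelity whenever the leading Schmidt weight is nondegenerate. The optimal dependence of that number on the target fidelity remains open, as does an experimental test.

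## Appendix A: FIDELITY OF THE TWO-SOURCE CIRCUIT

The *type* $u$ of a list of labels is its vector of multiplicities. We write $|u|=\sum_iu_i$, $u!=\prod_iu_i!$ and $\mu^u=\prod_i\mu_i^{u_i}$. For $S\subseteq\{0,\dots,n-1\}$, put $\omega^S=\prod_{l\in S}\omega^l$. We omit a common factor $(p\lambda_1/n^2)^N$ from all probabilities.

**Populations.** Suppose the first green beam contains $k$ vertical photons. Each analyzer must receive $n$ photons, so the second beam also contains $k$. Each analyzer then receives $n-k$ horizontal and $k$ vertical photons.

The polarizations and labels of the green photons determine the Fock state of all four channels. For a given Fock state of one green beam, the squared amplitudes summed over its polarization strings and labels give $\binom nk(n-k)!\,k!=n!$. The two analyzers are fed by disjoint channels. The total weight of this sector is therefore $(n!\,W_k)^2$, where

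$$
W_k=\sum_{|u|=n-k,\ |u'|=k}\mu^{u+u'}\sum_c\Big|\langle0|\prod_l(r_{H,c_l}+\omega^lr_{V,c_l})|u,u'\rangle\Big|^2 .
$$

For a label list $c$ of type $u+u'$, the amplitude is $\sqrt{u!\,u'!}\sum_S\omega^S$, summed over sets $S$ on which $c$ has type $u'$. For two such sets $S$ and $S'$, exactly $u!\,u'!$ permutations preserve $c$ and map $S$ to $S'$. Hence

$$
W_k=\sum_{\pi\in S_n}\Gamma(\pi)\,\langle\psi_k|U_\pi|\psi_k\rangle,\qquad|\psi_k\rangle=\sum_{|S|=k}\omega^S|S\rangle ,\tag{A1}
$$

where $U_\pi|S\rangle=|\pi S\rangle$ and $\Gamma(\pi)=\prod_{\text{cycles }C\text{ of }\pi}\sum_i\mu_i^{|C|}$.

The Frobenius formula [17] expands $\Gamma$ in the irreducible characters of $S_n$, with Schur polynomials in $\mu$ as coefficients. The span of the $k$-subsets contains each representation $(n-r,r)$, $0\le r\le\min(k,n-k)$, exactly once. By the Jacobi–Trudi identity its Schur polynomial is $s_r$, with $s_0=h_n$. Let $D_r$ be its dimension and $\Pi_r$ its projector. Then

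$$
W_k=n!\sum_rs_r\,t_{rk},\qquad t_{rk}=\langle\psi_k|\Pi_r|\psi_k\rangle/D_r .\tag{A2}
$$

In particular, $W_0=W_n=n!\,h_n$.

**The coefficients.** Let $0<k<n$. The projectors are given by Hahn polynomials [18]: with $q=|S\setminus S'|$,

$$
\langle S'|\Pi_r|S\rangle=\frac{D_r}{\binom nk}\sum_{i=0}^r(-1)^i\frac{\binom ri\binom{n+1-r}i\binom qi}{\binom ki\binom{n-k}i}.\tag{A3}
$$

Let $E_q$ be the sum of $\omega^S\overline{\omega^{S'}}$ over pairs of $k$-subsets with $|S\setminus S'|=q$. It is the coefficient of $z^{k-q}(bb')^q$ in

$$
\prod_l(1+z+b\omega^l+b'\omega^{-l})=\alpha^n+\beta^n-(-b)^n-(-b')^n,
$$

where $\alpha+\beta=1+z$ and $\alpha\beta=bb'$. This identity follows by writing each factor as $(\alpha+b\omega^l)(1+b'\omega^{-l}/\alpha)$. Waring's formula,

$$
\alpha^n+\beta^n=\sum_q(-1)^q\frac n{n-q}\binom{n-q}q(\alpha+\beta)^{n-2q}(\alpha\beta)^q,
$$

then gives $E_q=(-1)^q\frac nk\binom kq\binom{n-q-1}{k-1}$.

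Now use $\binom qi\binom kq=\binom ki\binom{k-i}{q-i}$ and the finite-difference identity $\sum_j(-1)^j\binom Kj\binom{a-j}b=\binom{a-K}{b-K}$. They yield

$$
\sum_q\binom qiE_q=(-1)^i\frac nk\binom ki\binom{n-k-1}{i-1}=(-1)^i\frac{n\,i}{k(n-k)}\binom ki\binom{n-k}i .
$$

Insert this into Eq. (A3). Vandermonde's identity gives $\sum_ii\binom ri\binom{n+1-r}i=r\binom nr$, so

$$
t_{rk}=\frac{n\,r\binom nr}{k(n-k)\binom nk}.\tag{A4}
$$

Thus $W_k/W_0=w_k$, and $\operatorname{Tr}\rho=n!^4h_n^2\,(2+\sum_kw_k^2)$.

**Coherence.** The all-$H$ amplitude requires each green beam to have the same label type as one analyzer. The all-$V$ amplitude requires the same with the analyzers exchanged. Both are nonzero only when all four groups have a common type $u$. Both then equal $\mu^u(u!)^2$, since $(\prod_l\omega^l)^2=1$.

There are $(n!/u!)^4$ such label lists. The coherence between the all-$H$ and all-$V$ strings is therefore $n!^4h_n(\mu^2)$. Each of the two populations is $n!^4h_n^2$, which proves Eq. (6). Restoring the omitted factor and using $n!\ge\sqrt{2\pi n}\,(n/e)^n$ gives the probability bound.

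**Uniform bound.** Since $\mu_1=1$, we have $0\le h_r-h_{r-1}=h_r(\mu_2,\mu_3,\dots)\le\varepsilon^r$. Hence $h_n\le1/(1-\varepsilon)$ and

$$
0\le s_r\le h_{n-r}(h_r-h_{r-1})\le h_n\varepsilon^r .
$$

For $r\le k\le n/2$,

$$
t_{rk}=\frac n{n-k}\,\frac rk\prod_{i=r}^{k-1}\frac{i+1}{n-i}\le\frac{2r(r+1)}{k(k+1)},
$$

because $n-i\ge i+2$ in the product. Use the symmetry $k\leftrightarrow n-k$, and for $k>r$ use $k^2(k+1)^2\ge(k-1)k(k+1)(k+2)$. The resulting sum telescopes:

$$
\sum_{k=r}^{n-r}t_{rk}^2\le8\Big[1+\frac{r(r+1)}{3(r+2)}\Big]\le\frac{32r}3 .
$$

Applying the Cauchy–Schwarz inequality to $w_k\le\sum_r\varepsilon^rt_{rk}$ gives

$$
\sum_kw_k^2\le\frac{\varepsilon}{1-\varepsilon}\sum_{r\ge1}\frac{32r}3\varepsilon^r=\frac{32\,\varepsilon^2}{3(1-\varepsilon)^3}.
$$

Finally, $h_n(\mu^2)\ge1$, so the numerator of Eq. (6) is at least $1+(1-\varepsilon)^2\ge2(1-\varepsilon)$. Therefore $F_N\ge(1-\varepsilon)(1-\frac12\sum_kw_k^2)$, which gives Eq. (7). ∎

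## Appendix B: UPPER BOUND ON THE FIDELITY

Let $|G\rangle$ be the target, and put

$$
a_\sigma=\langle G|\bigotimes_jA_{j\sigma(j)},\qquad a=\sum_\sigma a_\sigma,\qquad Q=\sum_i\mu_i^M .
$$

Split $B=\sum_c|\langle G|v_c\rangle|^2$ as $B_0+B_1$, where $B_0$ comes from lists with all labels equal. Then $B_0=Q|a|^2$.

In any other nonzero term of Eq. (3), the signal photons carry at least two labels. The sum over $\sigma$ factorizes over the labels. Every signal photon is an output, so $|v_c\rangle$ is a product across a nontrivial cut of the outputs. Such a vector has $|\langle G|v_c\rangle|^2\le\|v_c\|^2/2$ [19]. Therefore $\operatorname{Tr}\rho\ge B_0+2B_1=2B-B_0$.

Now fix a type $u$ with $|u|=M$. There are $(M!/u!)^2$ lists with this type on both the signal and idler sides. Each $\sigma$ is compatible with exactly $M!/u!$ of them. Summing over these lists,

$$
\sum_c\langle G|v_c\rangle=\mu^{u/2}\,\frac{M!}{u!}\,a .
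$$

By the Cauchy–Schwarz inequality they contribute at least $\mu^u|a|^2$ to $B$. Summing over $u$ gives $B\ge h_M|a|^2$, and hence $B_0\le(Q/h_M)B$. Thus

$$
F\le\frac B{2B-B_0}\le\frac{h_M}{2h_M-Q},
$$

the case $B=0$ being trivial.

For $M\ge2$ we have $h_M-Q\ge\varepsilon$ and $Q\le1+\varepsilon^2$. It follows that

$$
1-F\ge\frac{h_M-Q}{Q+2(h_M-Q)}\ge\frac{\varepsilon}{(1+\varepsilon)^2}.
$$

The bound holds for each accepted pattern. It therefore also holds for any mixture of patterns with local unitary corrections. ∎

## Appendix C: FIDELITY OF THE SINGLE-SOURCE CIRCUIT

We omit the factors common to all strings and labels, and write $(x)_f=x(x-1)\cdots(x-f+1)$. For a string $s$, the $H$ and $V$ channels contain $X=L-d$ and $Y=L+d$ pairs. Of the $2\ell$ diagonal detections, $\ell+d$ must come from $V$. Put

$$
K_d=[z^{\ell+d}](1-z^2)^\ell,\qquad\kappa=\binom\ell{\ell/2},
$$

where $[z^j]$ extracts a coefficient.

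**Pure pairs.** The amplitude of $s$ is $X!\,Y!\,K_d$. It vanishes for odd $d$. For even $d$, up to a global sign, it equals $L!^2\kappa(-1)^{d/2}C_d$, where $C_d=b_d\gamma_d$ and

$$
b_d=\prod_{i=1}^{|d|/2}\Big(1-\frac{2i-1}{\ell/2+i}\Big),\qquad\gamma_d=\frac{X!\,Y!}{L!^2}=\prod_{i=1}^{|d|}\Big(1+\frac{2i-1}{L-i+1}\Big).
$$

Since $|d|\le\ell/2$, we have $1-d^2/(2\ell)\le b_d\le e^{-d^2/(3\ell)}$ and $1\le\gamma_d\le e^{d^2/m}$. As $m\ge3\ell$,

$$
1-d^2/(2\ell)\le C_d\le1 .
$$

Let $\langle\cdot\rangle$ denote the average over the $2^{N-1}$ strings with even $d$. Then $\langle d^2\rangle=N/4$. Also $\langle d^4\rangle\le3N^2/8$, because it is at most twice the average over all strings. Hence $\langle C\rangle\ge7/8$, and the pure-pair fidelity $F_0=\langle C\rangle^2/\langle C^2\rangle$ satisfies

$$
1-F_0\le\frac{\langle(1-C)^2\rangle}{\langle C\rangle^2}\le\frac{N^2}{8\ell^2}.\tag{C1}
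$$

**Higher modes.** Let $X_i$ and $Y_i$ be the occupations of Schmidt mode $i$. Put $t_x=\sum_{i\ge2}X_i$, $t_y=\sum_{i\ge2}Y_i$ and $t=t_x+t_y$.

Without restriction on the occupations, the weights $\prod_{i\ge2}\mu_i^{X_i+Y_i}$ sum to $Z=\prod_{i\ge2}(1-\mu_i)^{-2}$. Dividing by $Z$ makes the occupations independent geometric variables, with

$$
\mathbb E(1+z)^t=\prod_{i\ge2}\Big(1-\frac{\mu_iz}{1-\mu_i}\Big)^{-2}.
$$

Consequently,

$$
\mathbb E\,t=2\nu,\qquad\mathbb E\,(t)_f\le f!\,(2\nu)^f .\tag{C2}
$$

**Lower bound on the overlap.** Keep only label lists in which every output and every diagonal detection has label 1. Fix the higher-mode occupations, and put $m'=L-N/2$, so that $m'\ge m$.

Summing over the placements of the higher labels among the $H/V$ counts gives a rank-one contribution to $\rho$. Apart from the weight above, its amplitudes are $X!\,Y!\,K_d\sqrt{\theta_d}$, where

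$$
\theta_d=\frac{(m')_{t_x}}{(X)_{t_x}}\,\frac{(m)_{t_x}}{(X)_{t_x}}\,\frac{(m')_{t_y}}{(Y)_{t_y}}\,\frac{(m)_{t_y}}{(Y)_{t_y}}\ \ge\ 1-\frac{3\ell t}m .
$$

To see the inequality, note that each ratio is the probability that a random subset of size $t_x$ or $t_y$ avoids a marked set. That set has at most $N$ or at most $2\ell$ elements, out of at least $m$. A union bound and $N\le\ell$ give the estimate. If $t_x$ or $t_y$ exceeds $m$, the contribution is zero and the right-hand side is negative.

All terms in the overlap with Eq. (5) have the same sign. Equation (C2) therefore gives

$$
\langle G|\rho|G\rangle\ge Z\,L!^4\kappa^2\,2^{N-1}\langle C\rangle^2\Big(1-\frac{6\nu\ell}m\Big).\tag{C3}
$$

**Upper bound on the trace.** Fix $s$ and all occupations. The green squared amplitudes, summed over labels, give $X!\,Y!$.

On the infrared side, suppose label $i$ occurs on $k_i^+$ and $k_i^-$ of the two kinds of diagonal detections. Put $k_i=k_i^++k_i^-$, and let $y_i$ of these photons come from $V$. Summing over the labels of the $H/V$ counts gives

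$$
I=m!^2\sum_{\text{diagonal labels}}\ \sum_{\sum_iy_i=\ell+d}\ \prod_i(X_i)_{k_i-y_i}(Y_i)_{y_i}J_i^2,\qquad J_i=[z^{y_i}](1+z)^{k_i^+}(1-z)^{k_i^-}.
$$

Suppose exactly $f$ diagonal detections have labels above 1, with $f_x$ of them from $H$ and $f_y$ from $V$. We bound the factors in three steps.

*(i) Occupation factor of label 1.* Since $X_1\le X$ and $Y_1\le Y$,

$$
m!^2(X_1)_{k_1-y_1}(Y_1)_{y_1}\le\frac{m!^2\,X!\,Y!}{(m+f_x)!\,(m+f_y)!}\le\frac{X!\,Y!}{m^f}.
$$

*(ii) Coefficient of label 1.* If $f=0$, then $J_1=K_d$. In general, $|J_1|$ is at most the mean of $|1+z|^a|1-z|^b$ over the unit circle, with $(a,b)=(k_1^+,k_1^-)\in[0,\ell]^2$. By Hölder's inequality this mean is log-convex in $(a,b)$. It equals 1 at $(0,0)$ and $\kappa$ at the other three corners. Hence $|J_1|\le\kappa$.

*(iii) Higher labels.* We have $J_i^2\le2^{k_i}\binom{k_i}{y_i}$. Sum freely over $y_i$ and then over the labels of the $f$ chosen detections. Vandermonde's identity for falling factorials bounds the result by $2^f(t)_f$.

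There are $\binom{2\ell}f$ choices of these detections, so

$$
I\le X!\,Y!\Big[K_d^2+\kappa^2\sum_{f\ge1}\binom{2\ell}f\Big(\frac2m\Big)^f(t)_f\Big].
$$

Put $x=\nu\ell/m$. We may assume $x\le1/16$, since otherwise Eq. (9) is trivial. By Eq. (C2), the mean of the last sum is at most $\sum_{f\ge1}(8x)^f\le16x$.

Over all strings, the mean of $e^{\xi d}$ is at most $e^{N\xi^2/8}$. Averaging this over a Gaussian $\xi$ of variance $4/m$ gives

$$
2^{-N}\sum_s\gamma_d^2\le2^{-N}\sum_se^{2d^2/m}\le(1-N/m)^{-1/2}\le\sqrt{3/2}.
$$

Extend the sum over occupations to all values and use $\langle C^2\rangle\ge49/64$. Since $2\sqrt{3/2}\cdot\frac{64}{49}\cdot16<53$,

$$
\operatorname{Tr}\rho\le Z\,L!^4\kappa^2\,2^{N-1}\langle C^2\rangle\,(1+53x).\tag{C4}
$$

Equations (C3) and (C4) give $F\ge F_0-59x$. Together with Eq. (C1), this proves Eq. (9).

**Probability.** With balanced taps, the omitted common factor is

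$$
\frac{(p\lambda_1/4)^M}{N^N\,4^\ell\,m'!^2\,m!^2\,\ell!^2}.
$$

The list with every label equal to 1 has weight $L!^4\kappa^22^{N-1}\langle C^2\rangle$. Now use $L!\ge m!\,\ell!$, $\;L!\ge m'!\,(N/2)!$, $\;\kappa^2\ge4^\ell/(2\ell)$ and $(N/2)!^2\,2^N\ge(N/e)^N$. The product of the factor and the weight is then at least $(p\lambda_1/4)^Me^{-N}/(6\ell)$. ∎
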